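\documentclass[12pt]{amsart}

\usepackage{amssymb,enumerate,bookmark}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem*{problem}{Problem}

\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ve}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Sim}{Sim}
\DeclareMathOperator{\GL}{GL}

\title[Quotients by homotheties and flat torus bundles]{Compact quotients of reducible manifolds by homotheties and flat torus bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\keywords{Locally conformally product manifold, homothety group, reducible holonomy, flat torus bundle, Berwald manifold}
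\subjclass[2020]{53C29, 53C18, 53C12, 53C60}

\begin{abstract}
We solve the problem, posed by Matveev and Nikolayevsky, of characterizing the closed quotients of incomplete, simply-connected Riemannian manifolds with reducible holonomy by groups of homotheties. Apart from the flat case, they are exactly the flat torus bundles over orbifolds whose monodromy acts on a real direct summand by similarities, not all of them isometries. We also describe all the metrics. We deduce that in dimension $n$ the Euclidean de Rham factor has dimension at most $\max(1,2\lfloor (n-1)/3\rfloor)$, and that all values up to this bound occur. Finally, we answer questions of Kourganoff and Flamencourt: the closures of the flat leaves may have different dimensions, and the characteristic group need not be simply connected.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

A \emph{homothety of ratio $\lambda>0$} of a Riemannian manifold is a diffeomorphism which multiplies the metric tensor by $\lambda^2$. Let $M$ be a closed manifold of dimension $n$, with universal cover $\tilde M$ and fundamental group $G$. A \emph{locally conformally product structure} (\emph{LCP structure}) on $M$ is a Riemannian metric $g$ on $\tilde M$ such that
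\begin{enumerate}[(a)]
\item $g$ is not flat and its holonomy group is reducible;
\item $G$ acts by homotheties of $g$, not all of which are isometries.
\end{enumerate}
For a group $G$ of homotheties, the last requirement is equivalent to the incompleteness of $g$. We write $\lambda(\gamma)$ for the ratio of $\gamma$. Throughout, manifolds are connected and everything is $C^\infty$ unless stated otherwise.

Belgun and Moroianu \cite{BM} conjectured that LCP structures do not exist. The first example was found by Matveev and Nikolayevsky \cite{MN1}.

\begin{example}\label{ex1}
Let $B\in \mathrm{SL}(2,\Z)$ have eigenvalues $\mu>1$ and $\mu^{-1}$, and let $u,v$ be coordinates on $\R^2$ along the corresponding eigenlines. The metric $du^2+t^4dv^2+dt^2$ on $\R^2\times\R_{>0}$ is invariant under $\Z^2$, and the map $(u,v,t)\mapsto(\mu u,\mu^{-1}v,\mu t)$ is a homothety of ratio $\mu$. This gives an LCP structure on the mapping torus of $B$.
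\end{example}

In \cite{MN2}, the same authors reduced the study of closed Finsler manifolds which are locally, but not globally, conformally Berwald to the following question.

\begin{problem}
Which closed manifolds, with which metrics, are obtained by factoring an incomplete simply-connected Riemannian manifold with reducible holonomy by a freely acting discrete group of homotheties?
\end{problem}

In the flat case the answer is a theorem of Fried \cite{Fried}: $\tilde M$ is isometric to the universal cover of $\R^n\setminus\{0\}$. So the Problem is about LCP structures. The main theorem of \cite{MN2} says that a real-analytic LCP metric splits off a Euclidean factor. Kourganoff \cite[Theorem~1.5]{Kou} removed the analyticity assumption (see \cite{FZ1} for another proof): for every LCP structure,
\begin{equation}\label{eq:split}
(\tilde M,g)=\R^k\times (N,h),\qquad k\ge1,
\end{equation}
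where $(N,h)$ is incomplete, non-flat and has irreducible holonomy.

Later work is centered on the following group. Let $P$ be the group of homotheties of $N$ induced by $G$, and let $\bar P^0$ be the identity component of its closure. The group $\R^k\times\bar P^0$ is called the \emph{characteristic group}; it is abelian \cite{Kou}. \emph{Assuming that it is simply connected}, Flamencourt \cite[Theorems~4.4 and~4.10]{Fl} described LCP manifolds as quotients of a trivial principal $\R^p$-bundle by groups of bundle automorphisms, whose translation parts may vary over the base. In general, Flamencourt and Zeghib obtained a torus fibration after passing to a finite cover and replacing $N$ by its frame bundle \cite{FZ2}, and they determined the possible monodromy groups \cite{FZ3}.

\vspace{1ex}
In this paper we solve the Problem with no additional assumption. Let $V$ be a real vector space, $\Lambda\subset V$ a full lattice, $T=V/\Lambda$ and $\Aff(T)=T\rtimes\GL(\Lambda)$. Let a discrete group $\Delta$ act properly and cocompactly, but not necessarily freely or effectively, on a simply-connected manifold $C$. Let $\alpha:\Delta\to\Aff(T)$ be a homomorphism such that the diagonal action of $\Delta$ on $T\times C$ is free. We call the closed manifold
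\begin{equation*}
(T\times C)/\Delta
\end{equation*}
a \emph{flat torus bundle} over the orbifold $C/\Delta$, and the linear part $\rho:\Delta\to\GL(\Lambda)$ of $\alpha$ its \emph{monodromy}. We say that the monodromy, or the bundle, is \emph{of similarity type} if there are a $\rho$-invariant splitting $V=E\oplus F$ and a Euclidean metric $g_E$ on $E\ne0$ such that every $\rho(\delta)|_E$ is a similarity, and the ratios $\lambda(\delta)$ are not all equal to $1$.

\begin{theorem}\label{thm:top}
A closed manifold $M$ admits an LCP structure if and only if it is diffeomorphic to a flat torus bundle of similarity type.

In this case a finite cover of $M$ is diffeomorphic to $(T\times\tilde X)/\pi_1(X)$, where $X$ is a closed manifold and $\pi_1(X)$ acts on $T$ by a \emph{linear} representation of similarity type. In particular, $\pi_1(M)$ has a subgroup of finite index of the form $\Z^m\rtimes\pi_1(X)$, $m\ge2$.
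\end{theorem}

The fibers of this bundle are in general smaller than the tori studied in \cite{Kou,Fl,FZ2}, and the factor $\R^k$ need not be tangent to them. This is recorded by one more piece of data. A \emph{twist} of a bundle of similarity type consists of
\begin{itemize}
\item a Lie group $H$ with abelian identity component $H^0$, containing $\Delta$ as a discrete subgroup, such that $H=\Delta H^0$ and $\rho$ is trivial on $\Delta\cap H^0$;
\item an extension of the action of $\Delta$ on $C$ to a proper action of $H$;
\item a continuous homomorphism $\theta:E\to H^0$ with $\delta\,\theta(e)\,\delta^{-1}=\theta(\rho(\delta)e)$ for all $\delta\in\Delta$, $e\in E$.
\end{itemize}
The \emph{trivial} twist is $H=\Delta$, $\theta\equiv1$. We extend $\rho$ and $\lambda$ to $H$ by making them trivial on $H^0$, and let $r\in H$ act on $F\times C$ by $(f,y)\mapsto(\rho(r)f,ry)$. A Riemannian metric $h$ on $F\times C$ is \emph{admissible} if it is invariant under the translations of $F$ and every $r\in H$ is a homothety of $h$ of ratio $\lambda(r)$. On the universal cover $V\times C$ of the bundle we then put
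\begin{equation}\label{eq:metric}
g_{\theta,h}=\Psi^*(g_E+h),\qquad \Psi(e+f,\,y)=\big(e,\,(f,\theta(-e)y)\big)\in E\times(F\times C).
\end{equation}

\begin{theorem}\label{thm:metrics}
{\ }
\begin{enumerate}[{\rm (a)}]
\item\label{it:con} For every flat torus bundle of similarity type and every twist, admissible metrics $h$ exist, and each $g_{\theta,h}$ is an LCP structure.
\item\label{it:all} Every LCP structure is, up to a diffeomorphism of $M$, of the form $g_{\theta,h}$, where $(E,g_E)$ and $(F\times C,h)$ are the two factors in \eqref{eq:split}.
\end{enumerate}
\end{theorem}

We do not claim that the data are unique. Note that replacing $\theta(e)$ by $\theta(te)$, $t\in[0,1]$, joins any LCP structure to one with trivial twist through LCP structures with isometric universal covers.

Theorem~\ref{thm:top} also identifies the fundamental groups and settles the original Finsler question on the level of manifolds.

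\begin{corollary}\label{cor:groups}
A group $G$ is the fundamental group of a closed manifold with an LCP structure if and only if it is finitely presented and has a normal subgroup $\Lambda\cong\Z^m$ such that the conjugation action on $V=\Lambda\otimes\R$ is of similarity type and the class of the extension vanishes in $H^2(G/\Lambda,V)$.
\end{corollary}

\begin{corollary}\label{cor:berwald}
A closed manifold of dimension $n\ge2$ carries a locally, but not globally, conformally Berwald metric if and only if it is diffeomorphic to a flat torus bundle of similarity type or to a quotient of the universal cover of $\R^n\setminus\{0\}$ by a group of homotheties.
\end{corollary}

Our next result is the optimal form of the splitting \eqref{eq:split}. Since $N$ is not flat, $k\le n-2$, and it is known that $k=n-2$ forces $k\le2$ \cite{Kou,MMP}. We are not aware of other general restrictions on $k$ in the literature.

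\begin{theorem}\label{thm:dim}
There is an LCP structure on a closed $n$-manifold whose Euclidean factor has dimension $k$ if and only if $n\ge3$ and
\begin{equation*}
1\le k\le\max\Big(1,\;2\Big\lfloor\frac{n-1}{3}\Big\rfloor\Big).
\end{equation*}
\end{theorem}

The subspaces $\R^k\times\{z\}$ project to a foliation $\mathcal F$ of $M$. Kourganoff asked whether the closures of its leaves all have the same dimension \cite[after Theorem~1.9]{Kou}. Flamencourt asked whether the characteristic group is always simply connected \cite[Remark~5.8]{Fl}, and del Barco and Moroianu \cite{dBM} proved that it is for left-invariant structures on quotients of Lie groups by lattices. In general both answers are negative.

\begin{theorem}\label{thm:example}
{\ }
\begin{enumerate}[{\rm (a)}]
\item\label{it:low} If $n\le5$, the twist in Theorem~\ref{thm:metrics}\eqref{it:all} can be taken trivial, and the characteristic group is simply connected.
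\item\label{it:high} For every $n\ge6$ there is an LCP structure on a closed $n$-manifold with $k=1$ and $\bar P^0\cong\R\times S^1\times S^1$, for which $\mathcal F$ has leaf closures of dimensions $2$, $3$ and $4$.
\end{enumerate}
\end{theorem}

For the trivial twist, $\bar P^0$ consists of translations of $F$. So for $n\ge6$ the twist cannot be omitted from Theorem~\ref{thm:metrics}\eqref{it:all}.

\section{Proof of Theorems \ref{thm:top} and \ref{thm:metrics}}
\label{s:main}

\subsection{Plan of proof}
In Section~\ref{ss:con} we construct the metrics. For the converse we start from the splitting \eqref{eq:split}, and in Section~\ref{ss:char} we recall the properties of the characteristic group. This group may have a compact factor and may act with nontrivial stabilizers, so its orbits need not form a bundle.

The main step is in Section~\ref{ss:proj}. The translation part of the action of $G$ on $\R^k$ is a cocycle. Since the space of cocycles is defined over $\Q$, this one irrational cocycle produces a \emph{rational} direct summand of the characteristic group on which $G$ acts affinely. In Section~\ref{ss:triv} we show that the orbits of this summand are the fibers of a flat bundle.

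\subsection{Construction of the metrics}
\label{ss:con}

\begin{proof}[Proof of Theorem~\ref{thm:metrics}\eqref{it:con}]
Take a metric $h_0$ on $F\times C$ invariant under the translations of $F$, and a compactly supported function $\chi\ge0$ on $C$ which does not vanish identically on any $H$-orbit. With $dr$ a right Haar measure on $H$, put
\begin{equation*}
h=\int_H\lambda(r)^{-2}\,r^*(\chi h_0)\,dr .
\end{equation*}
As the action is proper, the integral is locally taken over a compact set. It defines an admissible metric.

Now let $h$ be any admissible metric. The deck transformations of $V\times C$ are the maps $(w,y)\mapsto(\rho(\delta)w+b,\delta y)$, where $w\mapsto\rho(\delta)w+b$ is a lift of $\alpha(\delta)$. Write $b=b_E+b_F$. Conjugated by $\Psi$, such a map becomes
\begin{equation}\label{eq:deck}
(e,f,z)\mapsto\big(\rho(\delta)e+b_E,\;\rho(\delta)f+b_F,\;\theta(-b_E)\,\delta z\big).
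\end{equation}
This is the product of a homothety of $g_E$ and a homothety of $h$, both of ratio $\lambda(\delta)$. So $G$ acts by homotheties of $g_{\theta,h}$, not all of which are isometries.

Some $\rho(\delta)$ has an eigenvalue of modulus $\ne1$ and determinant $\pm1$, so $F\ne0$ and $\dim V\ge2$. The group $\Delta$ is infinite, so $\dim C\ge1$. Hence $n\ge3$ and the holonomy is reducible. If the metric were flat, by Fried's theorem it would be isometric to $\R^n\setminus\{0\}$. This is impossible, as $E\times(F\times C)$ has a complete nonzero parallel vector field and $\R^n\setminus\{0\}$ has none.
\end{proof}

For the examples we will need $E$ to be the whole Euclidean factor.

\begin{Lemma}\label{l:irr}
If some point of $C$ has trivial stabilizer in $H$, there is an admissible metric $h$ with irreducible holonomy. For such $h$, the factors in \eqref{eq:split} are $E$ and $F\times C$.
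\end{Lemma}

\begin{proof}
The orbit of that point is a closed submanifold diffeomorphic to $H$. It is disconnected, since $\lambda\not\equiv1$, so its codimension $d$ is positive. By the slice theorem, it has an invariant neighborhood $H\times\Sigma$, where $\Sigma$ is a ball, which we place in the half-space $\{\sigma\in\R^d\mid\sigma_1>0\}$. On $F\times H^0\times\Sigma$ take the metric $\sigma_1^{-2}(|df|^2+|dr|^2+|d\sigma|^2)$, where $|dr|^2$ is an invariant flat metric on $H^0$. It has constant curvature $-1$ and extends uniquely to an admissible metric on $F\times H\times\Sigma$. Glue it to an arbitrary admissible metric by an $H$-invariant cut-off function on $C$. The result is admissible and has curvature $-1$ on an open set, so its holonomy group is the full special orthogonal group.
\end{proof}

\subsection{The characteristic group}
\label{ss:char}

From now until the end of Section~\ref{ss:triv}, $g$ is an arbitrary LCP structure. We write \eqref{eq:split} as $\tilde M=E\times N$ with $E=\R^k$, and also use $E$ to denote the group of translations of this factor. Every homothety preserves the splitting, since the tangent spaces of $E$ are spanned by the parallel vector fields. So $E$ is a normal subgroup of the Lie group $\Sim(\tilde M)$ of all homotheties.

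Let $d_\infty(x)\in(0,\infty)$ be the distance from $x$ to the metric boundary of $\tilde M$. This continuous function satisfies $d_\infty(\phi x)=\lambda(\phi)d_\infty(x)$ for every homothety $\phi$; in particular, it is constant along $E$. Hence $\Sim(\tilde M)$ acts by isometries of the continuous metric $d_\infty^{-2}g$, the Fried metric of \cite{MN2}. It is closed in the isometry group of that metric: along a convergent sequence the ratios converge to a positive number, by the same formula, and the limit is a homothety by the Myers--Steenrod theorem. The isometry group of a connected, locally compact metric space acts properly (see \cite[Chapter~I, \S4]{KN}). Therefore \emph{$\Sim(\tilde M)$ acts properly on $\tilde M$}.

Let $S$ be the closure of $GE$ in $\Sim(\tilde M)$, and let $A$ be its identity component. Then $G$ is discrete and cocompact in $S$, and $S=GA$. Moreover, $S=E\rtimes Q$, where $Q$ is the stabilizer of $\{0\}\times N$, and the projection of $G$ to $Q$ is dense. Put $G_0=G\cap A$.

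The following proposition is known \cite[Section~4]{Kou}, \cite{Fl}, \cite[Section~2]{FZ2}. We include a short proof, so that \eqref{eq:split} is the only result on LCP structures which we use.

\begin{proposition}\label{p:char}
The identity component $Q^0$ acts trivially on $E$. The group $A=E\times Q^0$ is abelian, acts by isometries, and is the characteristic group. The subgroup $G_0$ is a cocompact lattice in $A$, and $EG_0$ is dense in $A$.
\end{proposition}

\begin{proof}
Since $A$ is open in $S$, the group $G_0$ is cocompact in $A$ and $EG_0$ is dense in $A=E\rtimes Q^0$.

We first show that $G_0$ is nilpotent. By the Zassenhaus lemma \cite[Theorem~8.16]{Rag}, $S$ has a neighborhood of the identity whose intersection with any discrete subgroup lies in a connected nilpotent Lie subgroup. We may take it of the form $D\times U$, with $D\subset E$ a ball and $U\subset Q^0$ open. The maps $(e,q)\mapsto(te,q)$, $t>0$, are automorphisms of $S$, so every $tD\times U$ has the same property. Thus $G\cap(E\times U)$ generates a nilpotent group $G'$ of class at most $\dim S$. Its projection is dense in $U$, hence in $Q^0$. So for $\gamma\in G_0$ there is $\gamma'\in G'$ with $\gamma'^{-1}\gamma\in G\cap(E\times U)$, and $G_0=G'$.

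It follows that $Q^0$ is nilpotent. Its image in $\R_{>0}\times\mathrm O(E)$ is connected and nilpotent, hence abelian. Let $E_0\subset E$ be the subspace fixed by $Q^0$, and suppose that $E'=E/E_0$ is nonzero. The group $G$ acts on the affine Euclidean space $E'$ by similarities of ratios $\lambda(\gamma)$. The complexification of $E'$ is a sum of nontrivial characters of the connected group $Q^0$. By density, there is $\gamma_0\in G_0$ whose linear part $B$ on $E'$ does not have the eigenvalue $1$.

The image of $G_0$ in $\Aff(E')$ contains no translation by a vector $v\ne0$: its iterated commutators with $\gamma_0$ would be the nontrivial translations by $(B-1)^jv$, contradicting nilpotency. As the linear parts commute, this image is abelian, so it fixes the unique fixed point $o\in E'$ of $\gamma_0$. Since $G_0$ is normal in $G$, the whole group $G$ fixes $o$. Denote by $x'$ the projection of $x\in\tilde M$ to $E'$. Then $|x'-o|/d_\infty(x)$ is a continuous, unbounded, $G$-invariant function, which contradicts the compactness of $M$.

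So $Q^0$ acts trivially on $E$, the group $A$ acts by isometries, and $E$ is central in $A$. The commutator of two elements of the dense subgroup $EG_0$ therefore lies in the discrete group $G_0$. As $A$ is connected, it is abelian.

Finally, restriction to $N$ maps the stabilizer of $\{0\}\times N$ in $\Sim(\tilde M)$ onto $\Sim(N)$, with compact kernel $\mathrm O(E)$. So it maps $Q$ onto $\bar P$, and $Q^0$ isomorphically onto $\bar P^0$.
\end{proof}

\subsection{A rational projection}
\label{ss:proj}

Let $W=E\oplus\mathfrak q$ be the Lie algebra of $A=E\times Q^0$, and let $p:W\to E$ be the projection along $\mathfrak q$. The group $L=\exp^{-1}(G_0)$ is a full lattice in $W$. It defines the rational structure $W_\Q=L\otimes\Q$. Let $\rho$ be the adjoint representation of $S$ on $W$. It is trivial on $A$, preserves $L$, and commutes with $p$. An element $\gamma\in G$ acts on the Euclidean factor by
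\begin{equation*}
e\mapsto\rho(\gamma)e+\tau(\gamma),\qquad \tau(\gamma)\in E .
\end{equation*}
By Proposition~\ref{p:char}, $E+L$ is dense in $W$. Hence
\begin{equation}\label{eq:irr}
\text{$E$ is not contained in any proper rational subspace of $W$.}
\end{equation}
The next lemma is a variant of the reductivity of the monodromy proved in \cite{FZ3}.

\begin{Lemma}\label{l:ss}
The $\Q$-algebra $\mathcal D=\End_G(W_\Q)$ is semisimple.
\end{Lemma}

\begin{proof}
Let $\mathcal A\subset\End(W_\Q)$ be the $\Q$-span of $\rho(G)$ and $J$ its radical. As $G$ acts on $E$ by similarities, $E$ is a direct sum of simple $(\mathcal A\otimes\R)$-modules. The nilpotent ideal $J\otimes\R$ annihilates each of them. So the kernel of any element of $J$ is a rational subspace containing $E$, and $J=0$ by \eqref{eq:irr}. Thus $\mathcal A$ is semisimple, and so is its commutant $\mathcal D$.
\end{proof}

A \emph{cocycle} is a map $c:G\to W$ with $c(\gamma\gamma')=c(\gamma)+\rho(\gamma)c(\gamma')$; for example, $\tau$ is a cocycle. The restriction of a cocycle to $G_0$ is a homomorphism, and $c(\gamma\gamma_0\gamma^{-1})=\rho(\gamma)c(\gamma_0)$ for $\gamma_0\in G_0$. So there is a unique $G$-equivariant linear map $\varphi_c:W\to W$ such that
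\begin{equation*}
\varphi_c(v)=c(\exp v)\quad\text{for all } v\in L .
\end{equation*}
The map $c\mapsto\varphi_c$ is linear, $\varphi_{\psi c}=\psi\varphi_c$ for every equivariant $\psi\in\End(W)$, and $\varphi_\tau=p$. Call $c$ \emph{rational} if it takes values in $W_\Q$.

\begin{proposition}\label{p:eps}
There is an idempotent $\ve\in\mathcal D$ with the following properties, where $V=\ve W$.
\begin{enumerate}[{\rm (a)}]
\item\label{it:e1} $\varphi_b\,\ve=\varphi_b$ for every cocycle $b$. In particular, $p\ve=p$.
\item\label{it:e2} There is a rational cocycle $c_0:G\to V$ with $\varphi_{c_0}=\ve$.
\item\label{it:e3} There is a cocycle $c:G\to V$ with $\varphi_c=\ve$ and $pc=\tau$.
\end{enumerate}
\end{proposition}

\begin{proof}
The set $I=\{\varphi_b\mid b\text{ is a rational cocycle}\}$ is a left ideal of $\mathcal D$. By Lemma~\ref{l:ss}, $I=\mathcal D\ve$ for an idempotent $\ve\in I$. So \eqref{it:e1} holds for rational cocycles. Now $G$ is finitely generated. A cocycle is determined by its values on the generators, and the relations of $G$ impose on these values a linear system with rational coefficients. Hence every cocycle is a real linear combination of rational ones, which proves \eqref{it:e1}.

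If $b$ is rational and $\varphi_b=\ve$, then $c_0=\ve b$ satisfies \eqref{it:e2}. Finally, put $c=c_0+\ve(\tau-pc_0)$. Using $p\ve=p=p^2$ and $p\tau=\tau$, we get $pc=\tau$ and $\varphi_c=\ve+\ve(p-p\ve)=\ve$.
\end{proof}

As $\ve$ is rational, $\Lambda=L\cap V$ is a full lattice in $V$, and it is $G$-invariant. Since $p\ve=p$, the map $\ve$ is an equivariant isomorphism of $E$ onto $E_1=\ve E$, and
\begin{equation}\label{eq:EF}
V=E_1\oplus F,\qquad F=V\cap\mathfrak q .
\end{equation}
We transfer the Euclidean metric from $E$ to $E_1$ by $\ve$. Then $\rho(s)|_{E_1}$ is a similarity of ratio $\lambda(s)$ for all $s\in S$, so the representation of $G$ on $V$ is of similarity type.

\subsection{The flat bundle}
\label{ss:triv}

The averaging argument below is the usual way of straightening a proper action, as in the theory of Seifert fibrations.

\begin{Lemma}\label{l:Phi}
Let $b:G\to V$ be a cocycle with $\varphi_b=\ve$. Then
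\begin{equation*}
\alpha_b(\gamma\exp v)\,w=\rho(\gamma)(w+\ve v)+b(\gamma),\qquad \gamma\in G,\ v\in W,\ w\in V,
\end{equation*}
defines a smooth affine action of $S$ on $V$, and there is a smooth $S$-equivariant map $\Phi:\tilde M\to V$. For $b=c$ one can choose $\Phi$ so that $p\Phi$ is the projection $\pr_E:E\times N\to E$.
\end{Lemma}

\begin{proof}
The formula defines an action of $G\ltimes W$. The kernel of the surjection $G\ltimes W\to S$ consists of the pairs $(\exp(-v),v)$ with $v\in L$. They act trivially, as $b(\exp(-v))=-\ve v$. So the action descends to $S$. It is smooth on the open subgroup $A$, hence smooth.

Take a compactly supported function $\chi\ge0$ on $\tilde M$ which does not vanish identically on any $S$-orbit, and a left Haar measure $ds$. Since $S$ acts properly,
\begin{equation*}
\Phi_0(x)=\Big(\int_S\chi(s^{-1}x)\,ds\Big)^{-1}\int_S\chi(s^{-1}x)\,\alpha_b(s)(0)\,ds
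\end{equation*}
is well defined and smooth. It is equivariant because the action is affine.

Let $b=c$. As $pc=\tau$ and $p\ve=p$, the map $p:V\to E$ intertwines $\alpha_c$ with the action of $S$ on the Euclidean factor. So $u=\pr_E-p\Phi_0$ satisfies $u(sx)=\rho(s)u(x)$. The map $\Phi=\Phi_0+\ve u$ is then equivariant, and $p\Phi=\pr_E$.
\end{proof}

Fix $b$ and $\Phi$ as in the lemma. The group $A_1=\exp V$ is normal in $S$. It is closed, being the set of $a\in A$ with $a=\exp(\alpha_b(a)0)$, and it acts on $V$ simply transitively by translations. Hence $\Phi$ is a submersion and $(w,x)\mapsto\exp(w)x$ is a diffeomorphism from $V\times\Phi^{-1}(0)$ onto $\tilde M$.

Put $C=\tilde M/A_1\cong\Phi^{-1}(0)$ and $H=S/A_1$. We have obtained an identification
\begin{equation}\label{eq:prod}
\tilde M=V\times C,\qquad s(w,y)=\big(\alpha_b(s)w,\;[s]y\big),
\end{equation}
where $[s]\in H$ is the class of $s\in S$. In particular, $C$ is simply connected. Every $r\in H$ has a unique representative $s_r\in S$ with $\alpha_b(s_r)0=0$. These representatives form a closed subgroup of $S$ preserving $\Phi^{-1}(0)$, so $H$ acts properly on $C$.

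The group $G_1=G\cap A_1=\exp\Lambda$ acts trivially on $C$ and by the translations of $\Lambda$ on $V$. Put $T=V/\Lambda$ and $\Delta=G/G_1\subset H$. Then $\alpha_b$ induces a homomorphism $\Delta\to\Aff(T)$, and $\Delta$ acts diagonally on $\tilde M/G_1=T\times C$. This action is free and properly discontinuous, with quotient $M$. As $T$ is compact, the discrete group $\Delta$ acts properly and cocompactly on $C$; in particular, it is a discrete subgroup of $H$. Together with \eqref{eq:EF}, this shows that
\begin{equation}\label{eq:bundle}
M=(T\times C)/\Delta\quad\text{is a flat torus bundle of similarity type.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:top}]
The equivalence follows from \eqref{eq:bundle} and from Theorem~\ref{thm:metrics}\eqref{it:con} with the trivial twist. For the second claim take $b=c_0$. If $j$ is a common denominator of the values of $c_0$ on generators of $G$, then $c_0(G)\subset j^{-1}\Lambda$. So the $\Delta$-orbit of $0\in T$ is finite, and the stabilizer $\Delta'$ of $0$ has finite index. It acts linearly on $T$, and $\lambda\not\equiv1$ on it. It acts freely on $\{0\}\times C$. Thus $X=C/\Delta'$ is a closed manifold with $\tilde X=C$, and $(T\times C)/\Delta'$ is the required cover.
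\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:metrics}\eqref{it:all}]
Take $b=c$ and $\Phi$ with $p\Phi=\pr_E$. The group $H^0=A/A_1$ is abelian, $H=\Delta H^0$, and $\rho$ is trivial on $\Delta\cap H^0$. Define $\theta:E_1\to H^0$ by $\theta(\ve e)=[\exp e]$ for $e\in E$. Since $\gamma\exp(e)\gamma^{-1}=\exp(\rho(\gamma)e)$, this is a twist.

Under \eqref{eq:prod}, the submanifold $\{0\}\times N=\{p\Phi=0\}$ is $F\times C$. Let $h$ be its metric. For $f\in F\subset\mathfrak q$, the isometry $\exp f$ acts on it as the translation by $f$. For $r\in H$, the homothety $s_r$ has ratio $\lambda(r)$ and acts on it by $(f,y)\mapsto(\rho(r)f,ry)$. So $h$ is admissible.

Finally, the point $(e,(f,y))$ of the Riemannian product $E\times N$ is the image of $(f,y)\in\{0\}\times N$ under $\exp e$. By \eqref{eq:prod} it equals $(\ve e+f,\theta(\ve e)y)$. Identifying $E$ with $E_1$ by $\ve$, we see that the isometry $E\times N\to V\times C$ is the inverse of the map $\Psi$ in \eqref{eq:metric}. Hence $g=g_{\theta,h}$.
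\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:groups} and~\ref{cor:berwald}]
The class of the extension in Corollary~\ref{cor:groups} vanishes if and only if the inclusion $\Lambda\to V$ extends to a cocycle $G\to V$. For an LCP manifold, the subgroup $G_1$ and the cocycle $c$ have the required properties. Conversely, such a cocycle gives an affine action of $G$ on $V$, and so an action of $\Delta=G/\Lambda$ on $T$. The group $\Delta$ is finitely presented, so $\Delta=\pi_1(X)$ for a closed manifold $X$. The bundle $(T\times\tilde X)/\Delta$ is of similarity type and has fundamental group $G$.

By \cite[Theorem~1]{MN2}, a closed manifold carries a metric as in Corollary~\ref{cor:berwald} exactly when its universal cover has an incomplete Riemannian metric with reducible holonomy on which the deck group acts by homotheties. Apply Fried's theorem if this metric is flat, and Theorem~\ref{thm:top} if it is not.
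\end{proof}

\section{Proof of Theorem \ref{thm:dim}}
\label{s:dim}

\subsection{Plan of proof}
By Theorem~\ref{thm:metrics}, the question is how many eigenvalues of a unimodular integer matrix can lie on one circle of radius different from $1$. We answer it in Section~\ref{ss:upper} by a Galois conjugation argument. Arguments of this kind are familiar in the study of algebraic numbers with conjugates on circles; see Dubickas and Smyth \cite{DS} and, in the present context, \cite{MMP}. In Section~\ref{ss:lower} we realize all the permitted values.

\subsection{The upper bound}
\label{ss:upper}

\begin{Lemma}\label{l:galois}
Suppose that $B\in\GL(m,\Z)$ has exactly $l\ge2$ eigenvalues of modulus $\lambda\ne1$, counted with multiplicity. Then $m\ge3\lceil l/2\rceil$.
\end{Lemma}

\begin{proof}
Let $Z$ be the multiset of these eigenvalues. It is invariant under $z\mapsto\bar z=\lambda^2/z$, and $\lambda^2=z\bar z$ is an algebraic unit. As $\lambda\neq1$, there is an automorphism $\sigma$ of $\overline{\Q}$ such that $\nu=\sigma(\lambda^2)$ has modulus different from $\lambda^2$. Take any such $\sigma$.

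The multiset $\sigma Z$ is a part of the spectrum of $B$ and is invariant under $z\mapsto\nu/z$. If it has $s$ elements of modulus $\lambda$, it also has $s$ elements of modulus $|\nu|/\lambda\ne\lambda$. So $2s\le l$ and
\begin{equation*}
m\ge l+(l-s)\ge 3l/2 .
\end{equation*}
It remains to exclude the case when $l$ is odd and $m=(3l+1)/2$.

In that case $l=2s+1$. The spectrum consists of $Z$, of $s$ eigenvalues of modulus $|\nu|/\lambda$, and of one more element $z_0$ of $\sigma Z$. This element is fixed by $z\mapsto\nu/z$, so it is the only eigenvalue of modulus $|\nu|^{1/2}$. From $|\det B|=1$ we get $\lambda^{s+1}|\nu|^{s+1/2}=1$, that is,
\begin{equation}\label{eq:nu}
|\nu|^{1/2}=\lambda^{-(s+1)/(2s+1)} .
\end{equation}
The right-hand side does not depend on $\sigma$.

Since $l$ is odd, $Z$ contains a real number $a=\pm\lambda$. If a conjugate $\sigma(a)$ has modulus different from $\lambda$, the above applies to this $\sigma$, with $\nu=\sigma(a)^2$. So $\sigma(a)$ is the only eigenvalue of modulus \eqref{eq:nu}. Thus the unit $a$ has exactly one conjugate off the circle $|z|=\lambda$, and some number $t$ of conjugates on it. Its norm is $\pm1$, which gives $t=(s+1)/(2s+1)$. This is an integer only for $s=0$, contradicting $l\ge2$.
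\end{proof}

Present an LCP structure as in Theorem~\ref{thm:metrics}\eqref{it:all}, and let $m=\dim V$. We saw in Section~\ref{ss:con} that $m\ge2$ and $\dim C\ge1$, so $n\ge m+1\ge3$. If $\lambda(\delta)\ne1$, then $\rho(\delta)$ has at least $k=\dim E$ eigenvalues of modulus $\lambda(\delta)$. For $k\ge2$, Lemma~\ref{l:galois} gives $n-1\ge3\lceil k/2\rceil$, which is equivalent to $k\le2\lfloor(n-1)/3\rfloor$.

\subsection{Realization}
\label{ss:lower}

Let $B_0\in\mathrm{SL}(3,\Z)$ be the companion matrix of $x^3-x-1$. It has a real eigenvalue $\mu>1$ and two non-real eigenvalues of modulus $\mu^{-1/2}$. So $B_0$ acts on an invariant line, and $B_1=B_0^{-2}$ acts on an invariant plane, as a similarity of the same ratio $\mu$. Define $B\in\GL(m,\Z)$ as follows.
\begin{itemize}
\item For $k=1$, take the matrix of Example~\ref{ex1}; here $m=2$.
\item For $k=2j$, take the direct sum of $j$ copies of $B_1$; here $m=3j$.
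\item For $k=2j+1\ge3$, add one copy of $B_0$ to that sum; here $m=3j+3$.
\end{itemize}
In each case $B$ is semisimple and acts on a $k$-dimensional subspace $E$ as a similarity of ratio $\ne1$. If $(n,k)$ is as in the theorem, then $n>m$. Let $\Delta=\Z^{n-m}$ act on $C=\R^{n-m}$ by translations, and put $\alpha(\delta)=B^{\delta_1}$, where $\delta_1$ is the first coordinate of $\delta$. Theorem~\ref{thm:metrics}\eqref{it:con} and Lemma~\ref{l:irr}, with the trivial twist, give an LCP structure on this $n$-manifold whose Euclidean factor is $E$. \qed

\section{Proof of Theorem \ref{thm:example}}
\label{s:example}

\subsection{Plan of proof}
In Section~\ref{ss:low} we show that $\ve=\id$ when $n\le5$. For part \eqref{it:high} we need a simply-connected manifold with a torus action which is normalized, through a hyperbolic automorphism, by a cocompact action of $\Z$. The toric coverings of the Inoue--Hirzebruch surfaces \cite{Inoue} suggest what it should look like. We give a direct smooth construction in Section~\ref{ss:chain}, and use it as a twist in Section~\ref{ss:high}.

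\subsection{Low dimensions}
\label{ss:low}

We use the notation of Sections~\ref{ss:char}--\ref{ss:triv}. If $\ve=\id$, then $A=A_1$ is a vector group and $H=\Delta$, as required. Suppose that $n\le5$ and $W'=\ker\ve\ne0$.

By \eqref{eq:irr}, $(1-\ve)E\ne0$. So every $\rho(\gamma)$ has an eigenvalue of modulus $\lambda(\gamma)$ on $W'$. As $\rho(\gamma)$ preserves the lattice $L\cap W'$, we get $\dim W'\ge2$. The group $\exp W'$ is isomorphic to $H^0$ and acts trivially on $V$, so by \eqref{eq:prod} it acts effectively on $C$. Being abelian, it acts freely on the principal orbits.

The group $\Pi=G/G_0=H/H^0$ is infinite, since $\lambda$ factors through it. It acts properly and cocompactly on $C/H^0$, so this orbit space is not compact. Therefore $\dim C\ge\dim W'+1\ge3$. As $\dim V\ge2$ and $n\le5$, equality holds, and $H^0$ acts on $C$ with cohomogeneity one.

The orbit space of a proper action of cohomogeneity one is a one-manifold, possibly with boundary, whose interior points are the principal orbits (see \cite[Chapter~6]{AB}). Here it is not a half-line, whose endpoint would be fixed by $\Pi$. So it is a line, and $C\cong H^0\times\R$.

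It follows that $H^0$, and hence $A$, is simply connected, so that $\exp:L\to G_0$ is an isomorphism. Also, $\Pi$ is virtually cyclic, whence $H^2(\Pi,W_\Q)=0$. The exact sequence
\begin{equation*}
H^1(G,W_\Q)\to\Hom(G_0,W_\Q)^\Pi\to H^2(\Pi,W_\Q)
\end{equation*}
now gives a cocycle $b$ with $\varphi_b=\id$. By Proposition~\ref{p:eps}\eqref{it:e1}, $\ve=\id$, a contradiction. This proves part \eqref{it:low}.

\subsection{A chain of projective planes}
\label{ss:chain}

Let $K=\mathrm U(1)\times\mathrm U(1)$, and let $\beta$ be its automorphism $\beta(s,t)=(st,s)$.

\begin{Lemma}\label{l:chain}
The group $H=K\rtimes_\beta\Z$ acts properly and cocompactly on a simply-connected $4$-manifold $C$ in such a way that some point has trivial stabilizer and $K$ has orbits of dimensions $0$, $1$ and $2$.
\end{Lemma}

\begin{proof}
Let $K$ act on $\mathbb{CP}^2$ by $(s,t)[z_0:z_1:z_2]=[z_0:sz_1:stz_2]$. Consider the real charts
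\begin{equation*}
\psi_0=\big(z_1/z_0,\;z_2/z_0\big),\qquad \psi_1=\big(z_2/z_1,\;\overline{z_0/z_1}\big)
\end{equation*}
centered at $[1:0:0]$ and $[0:1:0]$. The element $\kappa=(s,t)$ acts as $\mathrm{diag}(s,st)$ in the first chart and as $\mathrm{diag}(t,s)$ in the second. So the action of $\kappa$ in the chart $\psi_0$ is the same as the action of $\beta(\kappa)$ in the chart $\psi_1$.

Let $Y$ be the complement in $\mathbb{CP}^2$ of the balls $|\psi_0|\le\frac18$ and $|\psi_1|\le\frac18$. Take copies $Y_i$, $i\in\Z$, of $Y$, and let $\kappa\in K$ act on $Y_i$ as $\beta^i(\kappa)$. Identify the shell $\frac18<|\psi_0|<\frac12$ in $Y_i$ with the shell $\frac18<|\psi_1|<\frac12$ in $Y_{i+1}$ by
\begin{equation*}
\psi_1=\frac{\psi_0}{16|\psi_0|^2}.
\end{equation*}
These identifications are $K$-equivariant. The resulting manifold $C$ is an infinite connected sum of projective planes, so it is simply connected.

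The identity maps $Y_{i+1}\to Y_i$ define a diffeomorphism $\phi$ of $C$, which generates a free, proper and cocompact action of $\Z$. It satisfies $\phi\kappa\phi^{-1}=\beta(\kappa)$, so $H$ acts properly on $C$. In $Y_0$, the point $[0:0:1]$ is fixed by $K$, the $K$-orbit of $[1:0:1]$ is a circle, and $[1:1:1]$ has trivial stabilizer in $H$.
\end{proof}

\subsection{The example}
\label{ss:high}

Identify $K$ with $\R^2/\Z^2$. Then $\beta$ is given by the matrix $B=\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$. Let $V=\R^2$ and $\Lambda=\Z^2$. Let $E$ be the eigenline of $B$ spanned by $(\mu,1)$, where $\mu=\frac12(1+\sqrt5)$, and let $F$ be the other eigenline. Take $C$ and $H$ from Lemma~\ref{l:chain}, and put
\begin{equation*}
\Delta=\langle\phi\rangle,\qquad\alpha(\phi)=B,\qquad\theta(e)=\sqrt2\,e \bmod\Z^2\in K .
\end{equation*}
This is a six-dimensional flat torus bundle $M$ of similarity type, together with a twist. Choose $h$ as in Lemma~\ref{l:irr}. Then $g_{\theta,h}$ is an LCP structure with $k=1$ and $N=F\times C$.

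The numbers $\mu,1,\sqrt2\mu,\sqrt2$ are linearly independent over $\Q$. By Kronecker's theorem,
\begin{equation}\label{eq:dense}
\{(e\bmod\Lambda,\;\theta(e))\mid e\in E\}\quad\text{is dense in }T\times K .
\end{equation}

By \eqref{eq:metric}, the leaves of $\mathcal F$ lift to $T\times C$ as the orbits of the action $e\cdot(w,y)=(w+e,\theta(e)y)$ of $E$. By \eqref{eq:dense}, their closures are the compact manifolds $T\times Ky$. These embed in $M$ as the closures of the leaves of $\mathcal F$, and they have dimensions $2$, $3$ and $4$.

The group $F\rtimes H$ acts on $N$ effectively and properly by homotheties. So it is a closed subgroup of $\Sim(N)$, with identity component $F\times K$. By \eqref{eq:deck} it contains $P$, and $b\in\Lambda$ acts on $N$ as $(b_F,\theta(-b_E))\in F\times K$. The surjective homomorphism
\begin{equation*}
V\times K\to F\times K,\qquad (b,\kappa)\mapsto\big(b_F,\;\kappa\,\theta(-b_E)\big),
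\end{equation*}
is trivial on the elements $(e,\theta(e))$, $e\in E$. By \eqref{eq:dense}, these elements and $\Lambda\times\{1\}$ generate a dense subgroup of $V\times K$. Hence the image of $\Lambda$ is dense in $F\times K$, and
\begin{equation*}
\bar P^0=F\times K\cong\R\times S^1\times S^1 .
\end{equation*}

For $n>6$, multiply $C$ by $\R^{n-6}$, and multiply $\Delta$ and $H$ by $\Z^{n-6}$, acting trivially on $T$. The same argument applies. \qed

\begin{remark*}
The manifold of this example also carries the untwisted LCP structure defined by the same metric $h$. That structure has an isometric universal cover, a simply-connected characteristic group, and leaf closures which are all two-dimensional tori. So neither the topology of the characteristic group nor the regularity of the leaf closures is determined by the manifold $M$ and the isometry type of $(\tilde M,g)$.
\end{remark*}

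\begin{thebibliography}{MMP}

\bibitem[AB]{AB} M.~M. Alexandrino, R.~G. Bettiol, \emph{Lie groups and geometric aspects of isometric actions}, Springer, 2015.

\bibitem[BM]{BM} F.~Belgun, A.~Moroianu, \emph{On the irreducibility of locally metric connections}, J. Reine Angew. Math. \textbf{714} (2016), 123--150.

\bibitem[dBM]{dBM} V.~del Barco, A.~Moroianu, \emph{The characteristic group of Lie LCP manifolds}, arXiv:2511.23107.

\bibitem[DS]{DS} A.~Dubickas, C.~J. Smyth, \emph{On the Remak height, the Mahler measure and conjugate sets of algebraic numbers lying on two circles}, Proc. Edinb. Math. Soc. \textbf{44} (2001), 1--17.

\bibitem[Fl]{Fl} B.~Flamencourt, \emph{The characteristic group of locally conformally product structures}, Ann. Mat. Pura Appl. \textbf{204} (2025), 189--211.

\bibitem[FZ1]{FZ1} B.~Flamencourt, A.~Zeghib, \emph{On foliations admitting a transverse similarity structure}, arXiv:2501.04814.

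\bibitem[FZ2]{FZ2} B.~Flamencourt, A.~Zeghib, \emph{On the Inoue--Bombieri construction}, arXiv:2505.03389.

\bibitem[FZ3]{FZ3} B.~Flamencourt, A.~Zeghib, \emph{Arithmetic structure of generalized Inoue--Bombieri manifolds}, arXiv:2603.03020.

\bibitem[Fr]{Fried} D.~Fried, \emph{Closed similarity manifolds}, Comment. Math. Helv. \textbf{55} (1980), 576--582.

\bibitem[In]{Inoue} M.~Inoue, \emph{New surfaces with no meromorphic functions, II}, in: Complex analysis and algebraic geometry, Iwanami Shoten, Tokyo, 1977, 91--106.

\bibitem[KN]{KN} S.~Kobayashi, K.~Nomizu, \emph{Foundations of differential geometry, I}, Interscience, 1963.

\bibitem[Ko]{Kou} M.~Kourganoff, \emph{Similarity structures and de Rham decomposition}, Math. Ann. \textbf{373} (2019), 1075--1101.

\bibitem[MMP]{MMP} F.~Madani, A.~Moroianu, M.~Pilca, \emph{On Weyl-reducible locally conformally K\"ahler structures}, Rev. Roumaine Math. Pures Appl. \textbf{65} (2020), 303--309.

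\bibitem[MN1]{MN1} V.~S. Matveev, Y.~Nikolayevsky, \emph{A counterexample to Belgun--Moroianu conjecture}, C. R. Math. Acad. Sci. Paris \textbf{353} (2015), 455--457.

\bibitem[MN2]{MN2} V.~S. Matveev, Y.~Nikolayevsky, \emph{Locally conformally Berwald manifolds and compact quotients of reducible manifolds by homotheties}, Ann. Inst. Fourier \textbf{67} (2017), 843--862; arXiv:1506.08935.

\bibitem[Ra]{Rag} M.~S. Raghunathan, \emph{Discrete subgroups of Lie groups}, Springer, 1972.

\end{thebibliography}

\end{document}
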